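\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}[1]{\mathscr D(#1)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cp}{\mathrm c}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
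\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Ergodic decomposition of semi-Dirichlet forms]{Ergodic Decomposition and Frobenius Normal Form\\ of Semi-Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A30; secondary: 31C25, 47B65, 60J35}
\keywords{Direct integral, ergodic decomposition, semi-Dirichlet forms, Frobenius normal form}

\begin{abstract}
Every quasi-regular semi-Dirichlet form over a $\sigma$-finite measure on a metrizable Luzin space is a direct integral of irreducible quasi-regular forms. No symmetry, locality, carr\'e du champ or Radon hypothesis is needed. The decomposition is projectively unique and extends to capacities and to the associated process.
Without symmetry, an irreducible semigroup need not be positivity improving. We construct an essentially unique measurable partition, admitting a Borel linear order, along which the semigroup is triangular and whose diagonal blocks are either positivity improving and given by quasi-regular forms, or zero and one-dimensional. The order can be taken lexicographic of countable length, and every countable length is needed.
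\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a metrizable Luzin space with a non-zero $\sigma$-finite Borel measure $\mu$, and let $(E,\dom E)$ be a quasi-regular semi-Dirichlet form on $L^2(\mu)$ with semigroup $T_t$. Such a form need not be symmetric, and the adjoint of $T_t$ need not be sub-Markovian. By \cite{MOR} it is properly associated with a right process $\mathbf M$. We call a Borel set $A\subset X$
\begin{itemize}
\item \emph{absorbing} if $\one_A T_t\one_{A^\cp}=0$ as an operator for all $t>0$, so that $\mathbf M$ does not pass from $A$ to $A^\cp$;
\item \emph{invariant} if both $A$ and $A^\cp$ are absorbing.
\end{itemize}
A set is \emph{$\mu$-trivial} if it or its complement is negligible. The form is \emph{irreducible} if all invariant sets are $\mu$-trivial, and \emph{strictly irreducible} if all absorbing sets are. The second property is equivalent to $T_t$ being positivity improving for every $t>0$ \cite[Thm.~2.9]{Ouh}.

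For symmetric forms the two notions agree. Dello Schiavo \cite{DS} represents a symmetric quasi-regular form as a direct integral of irreducible ones when $\mu$ is finite, and when $\mu$ is Radon and the form is strongly local with a carr\'e du champ operator. Our first result needs none of these hypotheses, and it holds quasi-everywhere.

\begin{thmA}
For every quasi-regular semi-Dirichlet form $E$ on $L^2(\mu)$ there are
\begin{enumerate}[$(i)$]
\item a quasi-continuous Borel function $s\colon X\to Z:=[0,1]$ and a finite measure $\nu$ on $Z$;
\item $\sigma$-finite measures $\mu_\zeta$, concentrated on $s^{-1}(\zeta)$, with $\mu=\int_Z\mu_\zeta\dd\nu(\zeta)$;
\item irreducible quasi-regular semi-Dirichlet forms $E_\zeta$ on $L^2(\mu_\zeta)$;
\end{enumerate}
the last two defined for $\nu$-a.e.\ $\zeta$, such that
\[
L^2(\mu)=\int_Z^\oplus L^2(\mu_\zeta)\dd\nu(\zeta)\qquad\text{and}\qquad E=\int_Z^\oplus E_\zeta\dd\nu(\zeta).
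\]
The decomposition is projectively unique. If $\mu$ is Radon, or if $E$ is symmetric, Dirichlet, local, strongly local or regular, the same is true of almost every fibre. A Borel set is $E$-exceptional if and only if it is $E_\zeta$-exceptional for a.e.\ $\zeta$, and $\mathbf M$ is properly associated with a.e.\ $E_\zeta$.
\end{thmA}

One would like the fibres to be strictly irreducible. This holds exactly when every absorbing set is invariant (Corollary~\ref{c:strict}), and it already fails for finite Markov chains. For those, the substitute is the Frobenius normal form: once the communicating classes are suitably ordered, the transition matrix is block triangular with strictly irreducible diagonal blocks. On a general space all the classes may be negligible, and it is not evident how to define them. Our second result gives the normal form, again without additional hypotheses.

\begin{thmB}
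For every quasi-regular semi-Dirichlet form $E$ on $L^2(\mu)$ there are
\begin{enumerate}[$(i)$]
\item a countable ordinal $\gamma$ and a Borel map $s\colon X\to Z:=[0,1]^\gamma$, with $Z$ ordered lexicographically;
\item a representation $\mu=\int_Z\mu_\zeta\dd\nu(\zeta)$ with $\mu_\zeta$ concentrated on $s^{-1}(\zeta)$, and a Borel set $Z_1\subset Z$ outside which a.e.\ $\mu_\zeta$ is a point mass;
\item strictly irreducible quasi-regular semi-Dirichlet forms $E_\zeta$ on $L^2(\mu_\zeta)$, with semigroups $T_{\zeta,t}$, for a.e.\ $\zeta\in Z_1$;
\end{enumerate}
such that
\[
T_t=\int_{Z_1}^\oplus T_{\zeta,t}\dd\nu(\zeta)+N_t,\qquad t>0,
\]
where $N_t$ is a positive operator whose kernel is concentrated on $\{(x,y):s(x)<s(y)\}$. The partition of $X$ into the fibres of $s$ is unique up to a negligible set. Every countable ordinal is the least possible $\gamma$ for some regular Dirichlet form on a compact probability space.
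\end{thmB}

We deduce Theorem B from a normal form for arbitrary positive operators on $L^2(\mu)$, Theorem~\ref{t:operator}. The blocks defined by the $\sigma$-algebra generated by the absorbing sets can have absorbing sets of their own, because discarding the transitions between blocks creates new ones. The construction therefore has to be repeated transfinitely.

\subsection*{Plan of the work}
Section~\ref{s:di} develops direct integrals of non-symmetric forms and diagonal parts of positive operators. The decomposition in Theorem A is constructed in \S\ref{ss:ergodic}, and the normal form in \S\S\ref{ss:operator}--\ref{ss:forms}. The examples in \S\ref{ss:examples} include the optimality of $\gamma$. Capacities and processes are treated in \S\ref{ss:appl}. Two lemmas on quasi-regularity are proved in the Appendix.

\subsection*{Bibliographical note}
Direct integrals of symmetric Dirichlet forms and their projective uniqueness are taken from \cite{DS}. Dello Schiavo and Wirth \cite{DSW} study ergodic decompositions of symmetric quasi-regular forms over $\sigma$-finite measures and prove uniqueness of the indexing space. We claim no novelty for existence and uniqueness in the symmetric case, where an $h$-transform (see e.g.\ \cite{LL}) reduces to finite measures. For semi-Dirichlet forms, Kuwae studies invariant sets and the splitting into a recurrent and a transient part in \cite{Kuw11}. In \cite{Kuw21} he obtains irreducible decompositions for symmetric or local forms with absolutely continuous transition function.

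Frobenius-type decompositions of positive operators go back to Schwartz \cite{Schw} and Jang-Lewis and Victory \cite{JV}. For recent results see Delmas, Lefki and Zitt \cite{DLZ} and, for bounded integral kernels, Hladk\'y and Savick\'y \cite{HS}. These works identify the countably many classes of positive measure. Theorem~\ref{t:operator} also decomposes the remainder, which may be the whole space. Lexicographic orders of countable length are the universal Borel linear orders of Harrington, Marker and Shelah \cite{HMS}, and Bianchini and Caravenna \cite{BC} combine them with disintegration in optimal transport. Proving irreducibility of fibres by measurable selection is a classical device of reduction theory.

\section{Direct Integrals}\label{s:di}

Hilbert spaces are real and separable. Bounded functions are identified with the corresponding multiplication operators.

\subsection{Coercive forms}

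Let $(E,\dom E)$ be a densely defined bilinear form on a Hilbert space $H$ with $E(u,u)\ge0$. Put $E_\alpha:=E+\alpha\sca\cdot\cdot$ and $\|u\|_E^2:=E_1(u,u)$. The form is a \emph{coercive closed form with constant $K$} if $\dom E$ is complete for $\|\cdot\|_E$ and $|E_1(u,v)|\le K\|u\|_E\|v\|_E$. Its resolvent is defined by $E_\alpha(G_\alpha f,v)=\sca fv$ and is the Laplace transform of a strongly continuous contraction semigroup $T_t$. By \cite[Thm.~I.2.13]{MR}, $\ran G_1$ is dense in $\dom E$, which is therefore separable, and
\begin{equation}\label{eq:approx}
u\in\dom E\iff\sup_{n\in\N}n\sca{u-nG_nu}u<\infty,\qquad E(u,v)=\lim_n n\sca{u-nG_nu}v\quad\text{on }\dom E.
\end{equation}
A sequence that is bounded in $\dom E$ and convergent in $H$ converges weakly in $\dom E$.

We call a bounded operator $R$ on $H$ \emph{$K$-sectorial} if
\begin{equation}\label{eq:sector}
\|Rf\|^2\le\sca f{Rf},\qquad 2\sca f{Rg}\le K\big(\sca f{Rf}+\sca g{Rg}\big),\qquad f,g\in H.
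\end{equation}
Since $\sca f{G_1g}=E_1(G_1f,G_1g)$, the operator $G_1$ is $K$-sectorial. The converse holds in the following form.

\begin{lemma}\label{l:sector}
If $R$ is $K$-sectorial, then $\ker R=(\ran R)^\perp$. The restriction of $R$ to $H_0:=\overline{\ran R}$ is the $1$-resolvent of a unique coercive closed form on $H_0$, and this form has constant $K$.
\end{lemma}

\begin{proof}
The first inequality says that $1-2R$ is a contraction. A contraction and its adjoint have the same fixed vectors, so $\ker R=\ker R^*=(\ran R)^\perp$. Thus $R$ is injective with dense range on $H_0$. The operator $L:=1-R^{-1}$ on $H_0$ is densely defined and dissipative, and $1-L$ is onto. Hence $L$ generates a strongly continuous contraction semigroup. After rescaling $f$ and $g$, the second inequality is the sector condition with constant $K$ for $1-L$. By \cite[Thm.~I.2.15]{MR}, $L$ is the generator of a unique coercive closed form, the closure of $\sca{-Lu}v$.
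\end{proof}

We shall use Ouhabaz's criterion \cite[Thm.~2.2]{Ouh}. If a non-empty closed convex set is invariant under all $e^{-t}T_t$, then its metric projection $\Pi$ maps $\dom E$ into itself and $E_1(\Pi u,u-\Pi u)\ge0$. In particular $\|\Pi u\|_E\le K\|u\|_E$.

\subsection{Semi-Dirichlet forms}

\begin{assumption}
Throughout, $X$ is a metrizable Luzin space and $\mu\ne0$ is a $\sigma$-finite Borel measure on $X$, not necessarily of full support. We fix a Borel function $\varphi\in L^2(\mu)$ with $0<\varphi\le1$ everywhere.
\end{assumption}

A coercive closed form on $L^2(\mu)$ is a \emph{semi-Dirichlet form} if $0\le f\le1$ implies $0\le T_tf\le1$. It is a \emph{Dirichlet form} if the adjoint semigroup has this property as well. We call it
\begin{itemize}
\item \emph{local} if $E(u,v)=0$ whenever $uv=0$ a.e.;
\item \emph{strongly local} if $E(u,v)=0$ whenever $(u-a)v=0$ a.e.\ for some $a\in\R$;
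\item \emph{regular} if $X$ is locally compact, $\mu$ is Radon, and $\dom E\cap C_0(X)$ is dense in both $\dom E$ and $C_0(X)$.
\end{itemize}
The first two are the topology-free versions of the usual notions for regular symmetric forms; see \cite[\S I.5]{BH} and \cite{Schm}.

A Borel function $w\colon X\to[0,\infty)$ is \emph{$1$-excessive} if $\{u\in L^2(\mu):u\le w\}$ is invariant under all $e^{-t}T_t$. Examples are the non-negative constants and the functions $G_1f$ with $f\ge0$. For such $w$, Ouhabaz's criterion gives
\begin{equation}\label{eq:trunc}
u\wedge w\in\dom E,\qquad\|u\wedge w\|_E\le K\|u\|_E,\qquad u\in\dom E.
\end{equation}
Taking $w=0$ shows that $\dom E$ is a lattice.

Let $\dom E_F$ consist of the elements of $\dom E$ vanishing a.e.\ outside $F$. A \emph{nest} is an increasing sequence of closed sets $F_k$ with $\bigcup_k\dom E_{F_k}$ dense in $\dom E$. A set is \emph{exceptional} if it misses $\bigcup_kF_k$ for some nest, and \emph{q.e.}\ means outside an exceptional set. A function is \emph{quasi-continuous} if its restrictions to the members of some nest are continuous. The form is \emph{quasi-regular} if it has a nest of compact sets, a dense set of elements with quasi-continuous versions, and countably many quasi-continuous elements separating the points outside an exceptional set.

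The following facts hold for every semi-Dirichlet form \cite[\S2]{MOR}.
\begin{enumerate}[(P1)]
\item The termwise intersection of two nests is a nest. Given countably many quasi-continuous functions and exceptional sets, some nest misses all these sets and makes all these functions continuous on its members.
\item A quasi-continuous function that vanishes a.e.\ vanishes q.e.
\item If $u_n\to u$ in $\dom E$ and the $u_n$ are quasi-continuous, then a subsequence converges q.e.\ to a quasi-continuous version of $u$.
\end{enumerate}
Hence, if $E$ is quasi-regular, every $u\in\dom E$ has a quasi-continuous Borel version $\tilde u$. Moreover, the versions of any sequence that is total in $\dom E$ separate the points outside an exceptional set.

Let $U$ be open and $w\ge0$ Borel, and suppose that $\mathcal C:=\{u\in\dom E:u\ge w\text{ a.e.\ on }U\}$ is not empty. By Stampacchia's theorem there is a unique \emph{reduced function} $w_U\in\mathcal C$ with
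\begin{equation}\label{eq:reduced}
E_1(w_U,u-w_U)\ge0,\qquad u\in\mathcal C.
\end{equation}
It satisfies $E_1(w_U,v)\ge0$ for $v\ge0$, and so it is $1$-excessive \cite[\S2]{MOR}. Also $\|w_U\|_E\le K\|u\|_E$ for $u\in\mathcal C$. If $w\in\dom E$, then $\mathcal C\supset w-\dom E_{U^\cp}$, whence
\begin{equation}\label{eq:nest}
\|w_{F_k^\cp}\|_E\to0\qquad\text{for every nest }(F_k)_k.
\end{equation}

\subsection{Direct-integral representation of $L^2$-spaces}\label{ss:L2}

Let $s\colon X\to Z$ be a Borel map into a standard Borel space.

\begin{definition}
A \emph{pseudo-disintegration of $\mu$ along $s$} is a $\sigma$-finite measure $\nu$ on $Z$ together with a Borel family of non-zero measures $\mu_\zeta$ on $X$, such that $\mu=\int\mu_\zeta\dd\nu(\zeta)$ and a.e.\ $\mu_\zeta$ is concentrated on $s^{-1}(\zeta)$.
\end{definition}

To obtain one, disintegrate the finite measure $\varphi^2\mu$ over $\nu:=s_\sharp(\varphi^2\mu)$ and multiply the conditional measures by $\varphi^{-2}$. Conversely, given any pseudo-disintegration, put $c(\zeta):=\mu_\zeta(\varphi^2)$. Then $c\,\nu=s_\sharp(\varphi^2\mu)$, and $c(\zeta)^{-1}\varphi^2\mu_\zeta$ are those conditional measures. Thus pseudo-disintegrations along $s$ are \emph{projectively unique}: they are unique up to replacing $(\nu,\mu_\zeta)$ by $(g\nu,\mu_\zeta/g(\zeta))$ with $g\colon Z\to(0,\infty)$ Borel.

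A Borel set is \emph{$s$-measurable} if it agrees $\mu$-a.e.\ with $s^{-1}(B)$ for a Borel set $B$. Equivalently, it is $\mu_\zeta$-trivial for a.e.\ $\zeta$. A Borel map into a standard Borel space is $s$-measurable if all preimages of Borel sets are, that is, if it is a.e.\ a Borel function of $s$. Two maps $s,s'$ are \emph{equivalent} if each is measurable with respect to the other. In that case $s'=j\circ s$ a.e.\ for an a.e.\ unique Borel isomorphism $j$ between conegligible subsets of the indexing spaces.

Fix a countable algebra generating the Borel sets of $X$. Let $\cU$ be the countable set of products of $\varphi$ with a rational-valued simple function over this algebra. It is dense in $L^2(\lambda)$ whenever $\lambda(\varphi^2)<\infty$, and so it is a fundamental sequence for the field $\zeta\mapsto L^2(\mu_\zeta)$. Sending a Borel function to its $\mu_\zeta$-classes is an isometry from $L^2(\mu)$ into the direct integral of this field. Its range contains the total set of fields $\one_B(\zeta)u$, with $u\in\cU$ and $B\subset Z$ Borel. Hence
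\begin{equation}\label{eq:L2}
L^2(\mu)=\int_Z^\oplus L^2(\mu_\zeta)\dd\nu(\zeta).
\end{equation}
We use two standard facts from \cite[\S\S II.1--II.2]{Dix}.
\begin{enumerate}[(D1)]
\item A sequence that is total in a direct integral is total in almost every fibre.
\item A bounded operator on \eqref{eq:L2} has the form $\int^\oplus R_\zeta\dd\nu(\zeta)$ if and only if it commutes with every $\one_{s^{-1}(B)}$. The field $R_\zeta$ is a.e.\ unique, and the correspondence respects sums, products and adjoints.
\end{enumerate}
We discard negligible subsets of $Z$ without comment, so that measurable fields have Borel matrix coefficients.

We next set up a selection principle. Let $\mathbb S:=\cU^\N$, a Polish space. For $\sigma=(u_j)_j\in\mathbb S$ let $f_\sigma(x):=\lim_ju_j(x)$ if the limit exists in $\R$, and $f_\sigma(x):=0$ otherwise. Then $(\sigma,x)\mapsto f_\sigma(x)$ is Borel, and every element of $L^2(\mu_\zeta)$ is represented by some $f_\sigma$.

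\begin{lemma}\label{l:selection}
Let $\Phi\subset Z\times\mathbb S^m$ be a Borel set whose projection to $Z$ is not $\nu$-negligible. Then there are a Borel set $B$ with $\nu B>0$ and Borel functions $g_1,\dots,g_m$ on $X$, vanishing outside $s^{-1}(B)$, with the following property. For every $\zeta\in B$ there is $(\zeta,\sigma_1,\dots,\sigma_m)\in\Phi$ with $g_i=f_{\sigma_i}$ on $s^{-1}(\zeta)$ for all $i$.
\end{lemma}

\begin{proof}
The projection is analytic. By the Jankov--von Neumann theorem, $\Phi$ has a universally measurable section $\zeta\mapsto(\sigma_i(\zeta))_i$ over it \cite[Thms.~18.1, 21.10]{Kec}. This section is Borel on a Borel subset $B$ of positive measure. Put $g_i(x):=f_{\sigma_i(s(x))}(x)$ for $x\in s^{-1}(B)$.
\end{proof}

The sets $\Phi$ used below are Borel for the following reason. If $w_\sigma(x)$ and $w'_\sigma(x)$ are jointly Borel in a parameter $\sigma$ and in $x$, then $(\zeta,\sigma)\mapsto\int|w_\sigma|\dd\mu_\zeta$ is Borel by a monotone class argument. For a Borel field of bounded operators $R_\zeta$, expansion in a Borel field of orthonormal bases shows that $\sca{w_\sigma}{R_\zeta w'_\sigma}_{L^2(\mu_\zeta)}$ is Borel on the Borel set where it is defined.

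\subsection{Direct integrals of semi-Dirichlet forms}

Let $E_\zeta$ be coercive closed forms on $L^2(\mu_\zeta)$ whose resolvents $G_{\zeta,1}$ form a measurable field. Then $G_{\zeta,\alpha}$ and $T_{\zeta,t}$ are measurable fields, by Neumann series and Euler's formula. By \eqref{eq:approx}, the condition $w_\sigma\in\dom{E_\zeta}$ and the function $E_\zeta(w_\sigma,w'_\sigma)$ are Borel in $(\zeta,\sigma)$.

\begin{definition}[cf.\ {\cite[Dfn.~2.11]{DS}}]\label{d:di}
For such a field and a coercive closed form $E$ on $L^2(\mu)$, we write $E=\int_Z^\oplus E_\zeta\dd\nu(\zeta)$ if
\begin{equation}\label{eq:di}
\begin{aligned}
\dom E&=\Big\{u\in L^2(\mu):u\in\dom{E_\zeta}\text{ for a.e.\ }\zeta,\ \int\|u\|_{E_\zeta}^2\dd\nu(\zeta)<\infty\Big\},\\
E(u,v)&=\int E_\zeta(u,v)\dd\nu(\zeta).
\end{aligned}
\end{equation}
\end{definition}

In this case, for $f\in L^2(\mu)$ the field $u:=(G_{\zeta,\alpha}f)_\zeta$ belongs to $\dom E$ and satisfies $E_\alpha(u,\cdot)=\sca f\cdot$. Together with Euler's formula, this gives
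\begin{equation}\label{eq:resolvent}
G_\alpha=\int^\oplus G_{\zeta,\alpha}\dd\nu(\zeta),\qquad T_t=\int^\oplus T_{\zeta,t}\dd\nu(\zeta).
\end{equation}

\begin{proposition}\label{p:di}
Let $E$ be a semi-Dirichlet form with constant $K$, and suppose that $G_1$ commutes with every $\one_{s^{-1}(B)}$. Then $E=\int^\oplus E_\zeta\dd\nu(\zeta)$ for an a.e.\ unique field of semi-Dirichlet forms with constant $K$. Furthermore:
\begin{enumerate}[$(i)$]
\item every $E$-nest is an $E_\zeta$-nest for a.e.\ $\zeta$;
\item if $E$ is symmetric, Dirichlet, quasi-regular, regular, local or strongly local, then so is a.e.\ $E_\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. Construction.} By (D2), $G_1=\int^\oplus R_\zeta\dd\nu$. Apply \eqref{eq:sector} to $\one_{s^{-1}(B)}f$ and $\one_{s^{-1}(B)}g$, with $f,g\in\cU$ and $B$ arbitrary. This shows that a.e.\ $R_\zeta$ is $K$-sectorial. Since $G_1\cU$ is total, a.e.\ $R_\zeta$ has dense range by (D1). By Lemma~\ref{l:sector} it is the $1$-resolvent of a coercive closed form $E_\zeta$.

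The Hilbert spaces $\dom{E_\zeta}$ form a measurable field with fundamental sequence $R_\zeta\cU$. Let $\mathbb D$ be its direct integral. The inclusions $\iota_\zeta\colon\dom{E_\zeta}\to L^2(\mu_\zeta)$ form a measurable field of injective contractions. Thus $\iota_\zeta^*$ has dense range, and $\iota_\zeta^*\cU$ is a fundamental sequence too. Testing against it shows that a field $u_\zeta\in\dom{E_\zeta}$ is measurable if and only if $\iota_\zeta u_\zeta$ is. So $\mathbb D$ is the set on the right of \eqref{eq:di}.

This set contains $\ran G_1$, and $\int E_\zeta\dd\nu$ is a coercive closed form on it. Its $1$-resolvent is $G_1$ by \eqref{eq:resolvent}, so it equals $E$. Uniqueness follows from \eqref{eq:resolvent} and (D2).

\emph{2. Markov properties.} Apply \eqref{eq:resolvent} to $u^+\wedge1$, for $u\in\cU$ and rational $t$. By density and strong continuity, a.e.\ semigroup $T_{\zeta,t}$ is sub-Markovian. The same argument applies to the adjoints if $E$ is Dirichlet. Symmetry is inherited by (D2).

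\emph{3. Topological properties.} By (D1) applied to $\mathbb D$, a dense sequence in $\dom E$ is total in a.e.\ $\dom{E_\zeta}$. Choosing it in $\bigcup_k\dom E_{F_k}$ proves $(i)$. If $E$ is quasi-regular, (P1) gives a compact nest $(F_k)_k$ and a dense sequence of functions that are continuous on each $F_k$ and separate the points of $\bigcup_kF_k$. The same data show that a.e.\ $E_\zeta$ is quasi-regular. If $E$ is regular, use a sequence dense in both $\dom E$ and $C_0(X)$. Note here that if $\mu$ is Radon, a countable open cover by sets of finite measure shows that a.e.\ $\mu_\zeta$ is locally finite, hence Radon.

\emph{4. Locality.} Suppose that the set of $\zeta$ for which $E_\zeta$ is not strongly local is not negligible. By scaling, there is $a\in\{0,1\}$ such that, for a non-negligible set of $\zeta$, some $u,v\in\dom{E_\zeta}$ satisfy $(u-a)v=0$ $\mu_\zeta$-a.e.\ and $E_\zeta(u,v)>0$. Lemma~\ref{l:selection} gives Borel functions $u,v$, vanishing outside $s^{-1}(B)$, which have these properties for every $\zeta\in B$. Shrink $B$, cutting off $u$ and $v$ accordingly, so that $0<\nu B<\infty$ and $\|u\|_{E_\zeta}$, $\|v\|_{E_\zeta}$ are bounded on $B$. Then $u,v\in\dom E$, $(u-a)v=0$ and $E(u,v)>0$. So $E$ is not strongly local. For locality take $a=0$.
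\end{proof}

\subsection{Diagonal parts of positive operators}

A bounded operator $R$ on $L^2(\mu)$ is \emph{positive} if it preserves non-negative functions. A finite non-negative bimeasure on a product of standard Borel spaces extends to a measure \cite[Appendix~8]{EK}. Applying this to $(A,A')\mapsto\sca{\varphi\one_A}{R(\varphi\one_{A'})}$, we obtain a unique measure $\pi_R$ on $X\times X$, the \emph{kernel} of $R$, with
\[
\sca g{Rf}=\int g(x)f(y)\dd\pi_R(x,y),\qquad f,g\in L^2(\mu).
\]
Both its marginals vanish on $\mu$-negligible sets. Disintegrating, we may write $\pi_R(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)\,r(x,\mathrm dy)$, and then $Rf=\int f(y)\,r(\cdot,\mathrm dy)$ a.e.

For Borel $W\subset X\times X$ let $R[W]$ be the operator with kernel $\one_W\pi_R$, so that $0\le R[W]\le R$. The \emph{diagonal part of $R$ along $s$} is
\[
R^s:=R\big[\{(x,y):s(x)=s(y)\}\big].
\]
It depends only on the equivalence class of $s$. If $\mathcal P_n$ are refining finite Borel partitions of $Z$ that together separate points, then monotone convergence gives the strong limit
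\begin{equation}\label{eq:pinch}
R^s=\lim_n\sum_{B\in\mathcal P_n}\one_{s^{-1}(B)}\,R\,\one_{s^{-1}(B)}.
\end{equation}
The operator $R^s$ commutes with every $\one_{s^{-1}(B)}$, and it equals $R$ if $R$ does so. By (D2), $R^s=\int^\oplus R_\zeta\dd\nu$. We call the $R_\zeta$ the \emph{blocks of $R$ along $s$}. They are a.e.\ positive, as one sees by testing on $u^+$ for $u\in\cU$. Moreover
\begin{equation}\label{eq:kernels}
\pi_{R^s}=\int\pi_{R_\zeta}\dd\nu(\zeta),
\end{equation}
since after multiplication by $\varphi\otimes\varphi$ both sides are finite measures that agree on rectangles.

\section{Ergodic decomposition}

\subsection{Invariant and absorbing sets}

A \emph{Borel linear order} is a standard Borel space with a linear order whose graph is Borel. An example is $[0,1]^\gamma$, ordered lexicographically, for a countable ordinal $\gamma$.

\begin{definition}
Let $R$ be a positive operator on $L^2(\mu)$. A Borel map $s$ from $X$ to a Borel linear order is \emph{$R$-monotone} if $s(x)\le s(y)$ for $\pi_R$-a.e.\ $(x,y)$. A Borel set $A$ is \emph{$R$-absorbing} if $\one_A$ is $R$-monotone, that is, if $\one_AR\one_{A^\cp}=0$. It is \emph{$R$-invariant} if $A$ and $A^\cp$ are $R$-absorbing, that is, if $\one_A$ commutes with $R$. The operator is \emph{irreducible}, resp.\ \emph{strictly irreducible}, if every invariant, resp.\ absorbing, set is $\mu$-trivial.
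\end{definition}

For a semi-Dirichlet form these terms refer to $R=G_1$. This agrees with the Introduction by part $(ii)$ of the next lemma.

\begin{lemma}\label{l:mult}
Let $s$ be a Borel map into a Borel linear order.
\begin{enumerate}[$(i)$]
\item If $s$ is monotone for $R$ and $R'$, then it is monotone for $RR'$, and $(RR')^s=R^s(R')^s$.
\item For a semi-Dirichlet form, $s$ is $G_1$-monotone if and only if it is $T_t$-monotone for all $t>0$. It is then $G_\alpha$-monotone for all $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The kernel of $RR'$ is the $(x,z)$-marginal of $\mu(\mathrm dx)r(x,\mathrm dy)r'(y,\mathrm dz)$. The second marginal of $\pi_R$ vanishes on $\mu$-negligible sets, so $s(x)\le s(y)\le s(z)$ a.e.\ for this measure. For such triples, $s(x)=s(z)$ holds exactly when $s(x)=s(y)$ and $s(y)=s(z)$.

$(ii)$ Comparison on rectangles gives
\begin{equation}\label{eq:laplace}
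\pi_{G_\alpha}=\int_0^\infty e^{-\alpha t}\pi_{T_t}\dd t.
\end{equation}
If $s$ is $G_1$-monotone, the set of $t$ for which it is $T_t$-monotone is thus conegligible. By $(i)$ this set is closed under addition, so it is $(0,\infty)$. The other assertions follow from \eqref{eq:laplace}.
\end{proof}

\begin{lemma}\label{l:blocks}
Let $R$ be positive and $s\colon X\to Z$ Borel. Almost every block of $R$ along $s$ is irreducible, resp.\ strictly irreducible, if and only if every $R^s$-invariant, resp.\ $R^s$-absorbing, set is $s$-measurable.
\end{lemma}

\begin{proof}
By \eqref{eq:kernels}, a Borel set is $R^s$-absorbing if and only if it is $R_\zeta$-absorbing for a.e.\ $\zeta$. If a.e.\ block is strictly irreducible, such a set is $\mu_\zeta$-trivial for a.e.\ $\zeta$, hence $s$-measurable.

For the converse put $A_\sigma:=\{f_\sigma>0\}$, and let $\Phi$ be the Borel set of pairs $(\zeta,\sigma)$ with
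\[
\mu_\zeta A_\sigma>0,\qquad\mu_\zeta A_\sigma^\cp>0,\qquad\sca{\varphi\one_{A_\sigma}}{R_\zeta(\varphi\one_{A_\sigma^\cp})}_{L^2(\mu_\zeta)}=0.
\]
Every Borel set agrees $\mu_\zeta$-a.e.\ with some $A_\sigma$. So the projection of $\Phi$ is the set of $\zeta$ for which $R_\zeta$ is not strictly irreducible. Suppose it is not negligible, and take $B$ and $g_1$ from Lemma~\ref{l:selection}. The set $A:=\{g_1>0\}$ is $R_\zeta$-absorbing and not $\mu_\zeta$-trivial for $\zeta\in B$, and it is $\mu_\zeta$-negligible for $\zeta\notin B$. Thus $A$ is $R^s$-absorbing but not $s$-measurable.

For invariant sets, add to $\Phi$ the last condition with $A_\sigma$ and $A_\sigma^\cp$ interchanged.
\end{proof}

\subsection{Ergodic decomposition of forms}\label{ss:ergodic}

\begin{theorem}[Ergodic decomposition]\label{t:ergodic}
Let $E$ be a quasi-regular semi-Dirichlet form on $L^2(\mu)$. There are a quasi-continuous Borel function $s\colon X\to[0,1]$ and a pseudo-disintegration along $s$, with $\nu$ finite, for which \eqref{eq:L2} holds and $E=\int^\oplus E_\zeta\dd\nu(\zeta)$, with the following properties.
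\begin{enumerate}[$(i)$]
\item For a.e.\ $\zeta$, $E_\zeta$ is an irreducible quasi-regular semi-Dirichlet form and $X\setminus s^{-1}(\zeta)$ is $E_\zeta$-exceptional.
\item The properties in Proposition~\ref{p:di}$(ii)$, and the Radon property of $\mu$, pass to a.e.\ fibre.
\item Let $E=\int^\oplus E'_{\zeta'}\dd\nu'(\zeta')$ be another decomposition with irreducible fibres, along a map $s'$. Then $s'$ is equivalent to $s$. After the resulting identification of the indexing spaces, there is a Borel function $g>0$ with $\nu'=g\nu$, $\mu'_\zeta=\mu_\zeta/g(\zeta)$ and $E'_\zeta=E_\zeta/g(\zeta)$ for a.e.\ $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1. The indexing map.} The invariant sets form a $\sigma$-algebra, which is separable for the pseudo-metric $(\varphi^2\mu)(A\triangle A')$. Let $(A_n)_{n\ge1}$ be dense in it. Put $h:=G_1\varphi$ and $h_n:=G_1(\one_{A_n}\varphi)=\one_{A_n}h$. By Lemma~\ref{l:positive}, $\tilde h>0$ q.e. Hence $\tilde h_n/\tilde h$ is a quasi-continuous version of $\one_{A_n}$, and by (P2) it takes values in $\{0,1\}$ q.e. Replacing $A_n$ by $\{\tilde h_n=\tilde h\}$, we may assume that $\one_{A_n}$ is quasi-continuous. Then
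\[
s:=\sum_{n\ge1}3^{-n}\one_{A_n}
\]
is quasi-continuous by (P1). It generates the same $\sigma$-algebra as the $A_n$, so the $s$-measurable sets are exactly the invariant ones.

\emph{2. The fibres.} Take $\nu:=s_\sharp(\varphi^2\mu)$. Proposition~\ref{p:di} and its proof give the direct integral, the quasi-regularity of the fibres, and $(ii)$. Since $G_1^s=G_1$, the blocks of $G_1$ are the $G_{\zeta,1}$, and they are a.e.\ irreducible by Lemma~\ref{l:blocks}. For a.e.\ $\zeta$ the function $s-\zeta$ is $E_\zeta$-quasi-continuous by Proposition~\ref{p:di}$(i)$ and vanishes $\mu_\zeta$-a.e. By (P2) it vanishes $E_\zeta$-q.e.

\emph{3. Projective uniqueness.} By \eqref{eq:resolvent}, every $s'$-measurable set is invariant. The converse holds by Lemma~\ref{l:blocks}. So $s'$ is equivalent to $s$. The function $g$ is provided by \S\ref{ss:L2}. By (D2), $E_\zeta$ and $E'_\zeta$ have the same resolvent for a.e.\ $\zeta$, which means that $E'_\zeta=E_\zeta/g(\zeta)$.
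\end{proof}

If $\mu$ is finite, requiring $\mu_\zeta X=1$ removes the factor $g$.

\begin{remark}
The proof does not use the decomposition theorems of \cite{DS}. The quotient in \cite[\S3.1]{DS} is formed with all invariant Borel sets, and these include the singletons when $\mu$ has no atoms. One has to work with a countable dense family instead, and the irreducibility of negligible fibres then requires an argument such as Lemma~\ref{l:blocks}.
\end{remark}

\subsection{Frobenius normal form: positive operators}\label{ss:operator}

\begin{definition}
A \emph{Frobenius map} for a positive operator $R$ is an $R$-monotone map into a Borel linear order along which almost every block of $R$ is strictly irreducible.
\end{definition}

Every set is absorbing for the zero operator. So a zero block is strictly irreducible exactly when $\mu_\zeta$ is a point mass, as for matrices.

\begin{theorem}[Normal form: operators]\label{t:operator}
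Every positive operator $R$ on $L^2(\mu)$ has a Frobenius map with values in $[0,1]^\gamma$ for some countable ordinal $\gamma$. If $s$ is any Frobenius map for $R$, then every $R$-monotone map is $s$-measurable. In particular, all Frobenius maps for $R$ are equivalent and have the same diagonal part.
\end{theorem}

\begin{proof}
\emph{1. Existence.} We define Borel functions $s_\eta\colon X\to[0,1]$ for $\eta<\omega_1$ by recursion. Given $s_\kappa$ for $\kappa<\eta$, put
\[
W_\eta:=\{(x,y):s_\kappa(x)=s_\kappa(y)\text{ for all }\kappa<\eta\}.
\]
This set is Borel because $\eta$ is countable. Choose a sequence $(A_n)_{n\ge1}$ dense among the $R[W_\eta]$-absorbing sets for the pseudo-metric $(\varphi^2\mu)(A\triangle A')$, and let $s_\eta:=\sum_n3^{-n}\one_{A_n}$. Then
\begin{enumerate}[$(a)$]
\item $s_\eta(x)\le s_\eta(y)$ for $\pi_R$-a.e.\ $(x,y)\in W_\eta$;
\item every $R[W_\eta]$-absorbing set is $s_\eta$-measurable.
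\end{enumerate}
The uncountably many sets $W_\eta\setminus W_{\eta+1}$ are pairwise disjoint, and $\pi_R$ is $\sigma$-finite. So there is $\theta<\omega_1$ with $\pi_R(W_\theta\setminus W_{\theta+1})=0$. Let $s:=(s_\eta)_{\eta\le\theta}$, with values in $[0,1]^{\theta+1}$.

For $\pi_R$-a.e.\ $(x,y)$, property $(a)$ holds for all $\eta\le\theta$ at once. If $s(x)\ne s(y)$ and $\eta$ is the first coordinate at which they differ, then $(x,y)\in W_\eta$, and so $s_\eta(x)<s_\eta(y)$. Thus $s$ is $R$-monotone. Moreover $R^s=R[W_{\theta+1}]=R[W_\theta]$. By $(b)$ every $R^s$-absorbing set is $s$-measurable, and Lemma~\ref{l:blocks} shows that $s$ is a Frobenius map.

\emph{2. Claim: a map $s'$ that is monotone for a strictly irreducible operator is a.e.\ constant.} Let $\lambda$ be the image under $s'$ of a probability measure equivalent to the underlying measure. Preimages of Borel upper sets are absorbing, so every Borel upper set has $\lambda$-measure $0$ or $1$. If $z$ is an atom of $\lambda$, then
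\[
\lambda\{z\}=\lambda\{z':z'\ge z\}-\lambda\{z':z'>z\}=1,
\]
as claimed. Suppose that $\lambda$ has no atoms. The function $F(z):=\lambda\{z':z'>z\}$ is Borel, non-increasing and $\{0,1\}$-valued. Since the order is linear and the diagonal is $\lambda\otimes\lambda$-negligible, $\int F\dd\lambda=\frac12$. Then $\{F=0\}$ is a Borel upper set of measure $\frac12$, a contradiction.

\emph{3. Uniqueness.} Let $s$ be a Frobenius map and let $s'$ be $R$-monotone. Then $s'$ is $R^s$-monotone, hence $R_\zeta$-monotone for a.e.\ $\zeta$ by \eqref{eq:kernels}. By Step~2 it is $\mu_\zeta$-a.e.\ constant for a.e.\ $\zeta$. So it is $s$-measurable.
\end{proof}

The partition is thus the finest one that can be ordered so as to make $R$ triangular. The order itself is not unique, even for diagonal matrices.

\subsection{Frobenius normal form: semi-Dirichlet forms}\label{ss:forms}

We identify $L^2(\one_Y\mu)$ with the subspace $L^2(Y)$ of functions vanishing outside $Y$. The next theorem gives the existence and uniqueness in Theorem B, with $N_t:=T_t-T_t^s$. Indeed, by \eqref{eq:laplace}, any map as in Theorem B is a Frobenius map for $G_1$.

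\begin{theorem}[Normal form: forms]\label{t:forms}
Let $E$ be a quasi-regular semi-Dirichlet form with constant $K$, and let $s\colon X\to Z$ be a Frobenius map for $G_1$. Then $s$ is $T_t$-monotone for every $t>0$, and there is a Borel set $Z_1\subset Z$ such that the following hold with $Y:=s^{-1}(Z_1)$.
\begin{enumerate}[$(i)$]
\item $T_t^s$ vanishes on $L^2(Y^\cp)$, and $\mu_\zeta$ is a point mass for a.e.\ $\zeta\notin Z_1$.
\item If $\mu Y>0$, then $T_t^s$ restricts on $L^2(Y)$ to the semigroup of a quasi-regular semi-Dirichlet form $E^s$, and
\[
E^s=\int_{Z_1}^\oplus E_\zeta\dd\nu(\zeta)
\]
with strictly irreducible quasi-regular semi-Dirichlet forms $E_\zeta$. All these forms have constant $K$, and they are Dirichlet forms if $E$ is one.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1. Resolvents.} By Lemma~\ref{l:mult}, $s$ is monotone for all $T_t$ and $G_\alpha$, the operators $T_t^s$ form a semigroup, and the $G_\alpha^s$ satisfy the resolvent identity. Since $0\le G_\alpha^s\le G_\alpha$, we have $\|\alpha G_\alpha^s\|\le1$.

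Apply \eqref{eq:sector} for $G_1$ to $\one_{s^{-1}(B)}f$ and $\one_{s^{-1}(B)}g$, and sum over $B\in\mathcal P_n$. This shows that the sums in \eqref{eq:pinch} are $K$-sectorial, and hence so is their strong limit $G_1^s$. By Lemma~\ref{l:sector}, $G_1^s$ vanishes on the orthogonal complement of $H_0:=\overline{\ran G_1^s}$, and on $H_0$ it is the $1$-resolvent of a coercive closed form $E^s$ with constant $K$. By the resolvent identity, $G_\alpha^s$ is the $\alpha$-resolvent of $E^s$ on $H_0$ and vanishes on $H_0^\perp$.

\emph{2. The space $H_0$.} As $\alpha\to\infty$, $\alpha G_\alpha^s$ converges strongly to the orthogonal projection $\Pi$ onto $H_0$. From $0\le\alpha G_\alpha^s\le\alpha G_\alpha$ we get $0\le\Pi f\le f$ for $f\ge0$. Applied to $\one_A\varphi$ and $\one_{A^\cp}\varphi$, this gives $\Pi(\one_A\varphi)=\one_A\Pi\varphi$ for every Borel set $A$. Thus $\Pi$ is multiplication by $\Pi\varphi/\varphi$. Being a projection, it equals $\one_Y$ for some $Y$, and $H_0=L^2(Y)$.

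Since $\Pi$ commutes with $G_1^s$, Lemma~\ref{l:blocks} allows us to take $Y=s^{-1}(Z_1)$. For a.e.\ $\zeta\notin Z_1$ the block of $G_1$ is zero and strictly irreducible, so $\mu_\zeta$ is a point mass.

\emph{3. Semigroups.} Let $S_t$ be the semigroup of $E^s$, extended by zero on $L^2(Y^\cp)$. Restricting \eqref{eq:laplace} to $\{s(x)=s(y)\}$ shows that $\sca g{T_t^sf}$ and $\sca g{S_tf}$ have the same Laplace transform for $f,g\in\cU$. Hence $T_t^s=S_t$ for a.e.\ $t$. Both families are semigroups, so they agree for all $t>0$. This completes $(i)$. As $0\le S_t\le T_t$, the form $E^s$ is semi-Dirichlet, and it is Dirichlet if $E$ is. It is quasi-regular by Lemma~\ref{l:domination}.

\emph{4. Fibres.} Apply Proposition~\ref{p:di} to $E^s$ and the pseudo-disintegration $(\one_{Z_1}\nu,\mu_\zeta)$ of $\one_Y\mu$. The $1$-resolvents of the resulting forms $E_\zeta$ are the blocks of $G_1$ along $s$, which are strictly irreducible.
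\end{proof}

Triangularity is asserted here for each fixed time and almost every starting point. We do not claim that $s$ is monotone along sample paths at all times simultaneously.

\begin{corollary}\label{c:strict}
For a quasi-regular semi-Dirichlet form $E$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $E$ is a direct integral of strictly irreducible semi-Dirichlet forms;
\item $T_t^s=T_t$ for all $t>0$, where $s$ is a Frobenius map for $G_1$;
\item every absorbing set is invariant.
\end{enumerate}
These conditions hold if $E$ is symmetric or local.
\end{corollary}

\begin{proof}
Under $(a)$, the indexing map is a Frobenius map for any Borel linear order on its target. So $(b)$ follows from \eqref{eq:resolvent} and Theorem~\ref{t:operator}. Under $(b)$ we have $G_1^s=G_1$. Every absorbing set is then $s$-measurable by Lemma~\ref{l:blocks}, hence invariant. Under $(c)$, Lemma~\ref{l:blocks} shows that the fibres in Theorem~\ref{t:ergodic} are strictly irreducible.

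For symmetric forms, $(c)$ follows by taking adjoints. Let $E$ be local (cf.\ \cite{Kuw11}) and let $A$ be absorbing. The subspace $L^2(A^\cp)$ is invariant under $T_t$, so $\one_{A^\cp}$ and $\one_A$ preserve $\dom E$ by Ouhabaz's criterion. For $u=G_1f$ and $v\in\dom E$, locality gives
\[
E_1(\one_Au,v)=E_1(\one_Au,\one_Av)=E_1(u,\one_Av)=\sca{\one_Af}v.
\]
Thus $\one_AG_1f=G_1(\one_Af)$.
\end{proof}

\begin{remark}[Without the sector condition]
Let $T_t$ be any positive strongly continuous contraction semigroup on $L^2(\mu)$. Its resolvent satisfies the first inequality in \eqref{eq:sector}, which is all that the proof of Lemma~\ref{l:sector} needs to produce a semigroup. The arguments on resolvents and semigroups above therefore still apply. They show that $T_t$ is a direct integral of strongly continuous semigroups with irreducible resolvents, and that $T_t^s$ on $L^2(Y)$ is a direct integral of strongly continuous semigroups with strictly irreducible resolvents.
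\end{remark}

\subsection{Some examples}\label{ss:examples}

\begin{example}[Negligible classes]
Let $X=\R\times\R^d$ with Lebesgue measure, and put
\[
Qu(z,y):=\int_0^\infty u(z+r,y)e^{-r}\dd r,\qquad E(u,v):=\int\nabla_yu\cdot\nabla_yv\dd\mu+\sca{u-Qu}v,
\]
for $u,v\in L^2(\mu)$ with square-integrable $y$-gradient. This is a regular Dirichlet form with $T_t=e^{-t}e^{tQ}e^{t\Delta_y}$. The map $s(z,y):=z$ is monotone and $T_t^s=e^{-t}e^{t\Delta_y}$. So $s$ is a Frobenius map, $Y=X$, and the blocks are the forms $\int(\nabla u\cdot\nabla v+uv)\dd y$ on $W^{1,2}(\R^d)$. The kernel of $G_1$ has a positive density on $\{z<z'\}$, so the non-trivial absorbing sets are the half-spaces $\{z>c\}$. Thus $E$ is irreducible but not strictly irreducible, and no class has positive measure.

Now let the first coordinate move as a stable subordinator instead. It then increases strictly over every time interval. The identity of $\R^{1+d}$, ordered lexicographically, is a Frobenius map, and $T_t^s=0$. So $Y$ can be empty.
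\end{example}

\begin{example}[The order must be linear]
Let $Qu(x):=u(x+a)$ on $\R/\mathbb Z$ with $a$ irrational, and $E(u,v):=\sca{u-Qu}v$. By ergodicity of the rotation, $E$ is strictly irreducible. Yet $G_1=\sum_{n\ge0}2^{-n-1}Q^n$ is triangular, with one-dimensional blocks, for the Borel partial order given by $x\preceq x+na$, $n\ge0$. Uniqueness in Theorem~\ref{t:operator} would therefore fail for partial orders.
\end{example}

\begin{proposition}[All countable ordinals occur]\label{p:ordinal}
For every countable ordinal $\theta\ge1$ there is an irreducible regular Dirichlet form on a compact metrizable probability space that has a Frobenius map into $[0,1]^\theta$, but none into $[0,1]^\gamma$ with $\gamma<\theta$.
\end{proposition}

\begin{proof}
Let $X:=[0,1]^\theta$ and let $\mu$ be the product of Lebesgue measures. For $\eta<\theta$ write $x=(x_{<\eta},x_\eta,x_{>\eta})$ and put
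\[
Q_\eta u(x):=\int_{x_\eta}^1\int u(x_{<\eta},r,y)\dd y\dd r,
\]
where $\mathrm dy$ is the product measure in the coordinates after $\eta$. Both $Q_\eta$ and its adjoint are sub-Markovian. Choose $c_\eta>0$ with $\sum_\eta c_\eta=1$ and let $Q:=\sum_\eta c_\eta Q_\eta$. Then $E(u,v):=\sca{u-Qu}v$, with domain $L^2(\mu)$, is a regular Dirichlet form, and $G_1=\sum_{n\ge0}2^{-n-1}Q^n$.

The identity of $X$ is monotone for each $Q_\eta$, hence for $G_1$ by Lemma~\ref{l:mult}. Its blocks are one-dimensional, so it is a Frobenius map.

\emph{Claim: every $Q_\eta$-absorbing set $A$ depends, up to a negligible set, only on $(x_{<\eta},x_\eta)$.} Let $m(a,r)$ be the measure of $\{y:(a,r,y)\in A\}$. For a.e.\ $a$ we have $m(a,r)(1-m(a,r'))=0$ for a.e.\ $r<r'$. Let $c(a)$ be the essential infimum of $\{r:m(a,r)>0\}$, taken to be $1$ if this set is negligible. Then $m(a,\cdot)=\one_{(c(a),1]}$ a.e., which proves the claim.

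Since $G_1\ge\frac14c_\eta Q_\eta$, every $G_1$-monotone map is $Q_\eta$-monotone for each $\eta$. For $\eta=0$, the computation above shows that absorbing sets have the form $\{x_0>c\}$. So $E$ is irreducible.

Let $s=(s_\eta)_{\eta<\gamma}$ be $G_1$-monotone, with $\gamma<\theta$. We show by induction that $s_\eta$ is a.e.\ a function of $(x_{<\eta},x_\eta)$. Suppose that this holds for all $\kappa<\eta$. For $\pi_{Q_\eta}$-a.e.\ $(x,y)$ we have $x_{<\eta}=y_{<\eta}$, and hence $s_\kappa(x)=s_\kappa(y)$ for all $\kappa<\eta$. As $s(x)\le s(y)$, it follows that $s_\eta(x)\le s_\eta(y)$. So the sets $\{s_\eta>q\}$ are $Q_\eta$-absorbing, and the claim completes the induction.

Thus $s$ is a.e.\ a function of $x_{<\gamma}$, and it is not equivalent to the identity. By Theorem~\ref{t:operator} it is not a Frobenius map.
\end{proof}

The value $\gamma=0$ is attained by any strictly irreducible form, so the proof of Theorem B is complete. Every Borel linear order admits a Borel order embedding into some lexicographic $\{0,1\}^\gamma$ with $\gamma$ countable \cite{HMS}. Hence no single Borel linear order serves for all regular Dirichlet forms.

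\subsection{Some applications}\label{ss:appl}

We return to the decomposition in Theorem~\ref{t:ergodic} and prove the last two assertions of Theorem A.

\subsubsection*{Capacities}
For open $U$ put $\capa(U):=\sca{(G_1\varphi)_U}\varphi$, and for arbitrary $A$ put $\capa(A):=\inf\{\capa(U):U\supset A\text{ open}\}$. This is a finite Choquet capacity whose null sets are the exceptional sets \cite[\S2]{MOR}. Define $\capa_\zeta$ in the same way from $E_\zeta$ and $\varphi$. For regular symmetric forms, the next result turns the inequality for product sets in \cite[Ex.~3.12]{DS} into an identity for all Borel sets.

\begin{proposition}\label{p:capacity}
For every Borel set $A$, the function $\zeta\mapsto\capa_\zeta(A)$ is $\nu$-measurable and
\[
\capa(A)=\int\capa_\zeta(A)\dd\nu(\zeta).
\]
In particular, $A$ is $E$-exceptional if and only if it is $E_\zeta$-exceptional for a.e.\ $\zeta$. If $E$ is symmetric and regular, the identity also holds for the usual $1$-capacities.
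\end{proposition}

\begin{proof}
We first show that a reduced function $w_U$ for $E$ is, for a.e.\ $\zeta$, the reduced function of $w$ on $U$ for $E_\zeta$. For a.e.\ $\zeta$ it belongs to $\dom{E_\zeta}$ and dominates $w$ $\mu_\zeta$-a.e.\ on $U$. Suppose that \eqref{eq:reduced} fails for a non-negligible set of $\zeta$. Lemma~\ref{l:selection} gives a set $B$ and a Borel function $u$ such that, for $\zeta\in B$,
\[
u\in\dom{E_\zeta},\qquad u\ge w\quad\mu_\zeta\text{-a.e.\ on }U,\qquad E_{\zeta,1}(w_U,u-w_U)<0.
\]
We may assume that $0<\nu B<\infty$ and that $\|u\|_{E_\zeta}$ is bounded on $B$. The function equal to $u$ on $s^{-1}(B)$ and to $w_U$ elsewhere then violates \eqref{eq:reduced} for $E$, a contradiction.

Taking $w=G_1\varphi$ proves the identity for open sets. A compact set has a decreasing countable base of open neighbourhoods, so the identity for compact sets follows by dominated convergence. For Borel $A$, Choquet's theorem gives increasing compact sets $C_n\subset A$ and decreasing open sets $U_n\supset A$ whose capacities tend to $\capa(A)$. Then
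\[
\sup_n\capa_\zeta(C_n)\le\capa_\zeta(A)\le\inf_n\capa_\zeta(U_n).
\]
Both bounds are measurable and have integral $\capa(A)<\infty$. So they agree a.e., and the assertion follows.

In the symmetric regular case, the $1$-capacity of a relatively compact open set $U$ is $\|w_U\|_E^2$ with $w\equiv1$, and it extends to a Choquet capacity \cite[\S2.1]{FOT}. The same argument applies to relatively compact Borel sets. Continuity along increasing sequences gives the general case.
\end{proof}

\subsubsection*{Processes}
Let $\mathbf M=(M_t,P_x)$ be a right process on $X$ with life-time $\xi$ and resolvent kernels $V_\alpha$. We use the resolvent formulation of \emph{proper association}: $V_\alpha f$ is a quasi-continuous $\mu$-version of $G_\alpha f$ for all $\alpha>0$ and all bounded Borel $f\in L^2(\mu)$. We take for $\mathbf M$ the process properly associated with $E$ that is constructed in \cite[Thm.~3.8]{MOR}. For every nest $(F_k)_k$ and q.e.\ $x$, the hitting times of the sets $F_k^\cp$ increase $P_x$-a.s.\ to a limit that is at least $\xi$; see \cite{MOR,Fit}.

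\begin{proposition}\label{p:process}
For a.e.\ $\zeta$, the process $\mathbf M$ is properly associated with $E_\zeta$. For q.e.\ $x\in X$,
\[
P_x\big\{s(M_t)=s(x)\text{ for all }t<\xi\big\}=1.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:di}$(i)$ and \eqref{eq:resolvent}, for a.e.\ $\zeta$ the function $V_\alpha f$ is an $E_\zeta$-quasi-continuous version of $G_{\zeta,\alpha}f$ for all $f\in\cU$ and rational $\alpha>0$. Fix such a $\zeta$. The operator $G_{\zeta,\alpha}\colon L^2(\mu_\zeta)\to\dom{E_\zeta}$ is bounded. So, by (P3), the bounded Borel $g$ for which this property holds with $f=\varphi g$ form a vector space closed under bounded pointwise convergence. By the monotone class theorem it contains all bounded Borel functions. For bounded Borel $f\ge0$ in $L^2(\mu_\zeta)$, apply (P3) to the approximations $f\wedge n\varphi$. Irrational $\alpha$ are reached by (P3) and the resolvent identity.

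Let $A$ be one of the sets $A_n$ that define $s$, or its complement. The function $\one_AV_1(\varphi\one_{A^\cp})$ is quasi-continuous and vanishes a.e., hence q.e. Therefore, for q.e.\ $x$, we have $P_x$-a.s.\ that $s(M_t)=s(x)$ for Lebesgue-a.e.\ $t<\xi$. Since $s$ is continuous on the members of a nest, $t\mapsto s(M_t)$ is $P_x$-a.s.\ right-continuous on $[0,\xi)$ for q.e.\ $x$. The equality thus holds for all $t<\xi$.
\end{proof}

\section{Appendix}

The first lemma is standard for Dirichlet forms \cite[Ch.~III]{MR}. Domination of non-symmetric Dirichlet forms, the subject of the second, is studied by Li and Ying \cite{LY}. We give analytic proofs that do not use a Markov property of the adjoint.

\begin{lemma}\label{l:positive}
Let $E$ be a semi-Dirichlet form, and suppose that $h:=G_1\varphi$ has a quasi-continuous version $\tilde h$. Then $\tilde h>0$ q.e.
\end{lemma}

\begin{proof}
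Let $(F_k)_k$ be a nest on whose members $\tilde h$ is continuous. We show that the closed sets $F'_k:=F_k\cap\{\tilde h\ge1/k\}$ form a nest. The functions $u=G_1f$ with $0\le f\le\varphi$ are total in $\dom E$ and satisfy $0\le u\le h$. For such $u$, choose $v_j\in\bigcup_k\dom E_{F_k}$ converging to $u$ in $\dom E$, and put $u_j:=(v_j\wedge u-1/j)^+$.

Since $v_j\wedge u=u+(v_j-u)\wedge0$ and $(v-a)^+=v-v\wedge a$, the sequence $u_j$ is bounded in $\dom E$ by \eqref{eq:trunc}. It converges to $u$ in $L^2(\mu)$, hence weakly in $\dom E$. Each $u_j$ vanishes where $v_j=0$ or $h\le1/j$, so it lies in the subspace $\bigcup_k\dom E_{F'_k}$. This subspace is therefore weakly dense, hence dense.
\end{proof}

\begin{lemma}\label{l:domination}
Let $E$ be a quasi-regular semi-Dirichlet form on $L^2(\mu)$, and let $Y$ be a Borel set. Let $E'$ be a semi-Dirichlet form on $L^2(X,\one_Y\mu)$ with $T'_tf\le T_tf$ for all $t>0$ and $0\le f\in L^2(Y)$. Then $E'$ is quasi-regular.
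\end{lemma}

\begin{proof}
A function $w$ that is $1$-excessive for $E$ is $1$-excessive for $E'$. Indeed, if $v\in L^2(Y)$ and $v\le w$, then $e^{-t}T'_tv\le e^{-t}T_tv^+\le w$.

\emph{1. Nests.} Let $(F_k)_k$ be an $E$-nest and $0\le f\in L^2(Y)$. Put $u:=G'_1f$ and $w:=G_1f$, so that $0\le u\le w$. Let $w_k:=w_{F_k^\cp}$ be the reduced functions for $E$. By \eqref{eq:trunc} for $E'$, the sequence $u\wedge w_k$ is bounded in $\dom{E'}$. By \eqref{eq:nest} it tends to $0$ in $L^2$. Hence $u-u\wedge w_k\to u$ weakly in $\dom{E'}$, and these functions vanish a.e.\ outside $F_k$. Such $u$ are total in $\dom{E'}$, so $(F_k)_k$ is an $E'$-nest. In particular, $E'$ has a compact nest, $E$-exceptional sets are $E'$-exceptional, and $E$-quasi-continuous functions are $E'$-quasi-continuous.

\emph{2. Versions.} For $0\le u\in\dom{E'}$ we have $n\sca{u-nG_nu}u\le n\sca{u-nG'_nu}u$, so $u\in\dom E$ by \eqref{eq:approx}. Since $\dom{E'}$ is a lattice, $\dom{E'}\subset\dom E$. By Step~1, every element of $\dom{E'}$ has an $E'$-quasi-continuous version.

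\emph{3. Separation.} Let $g:=G'_1(\one_Y\varphi)$. The set $\{\tilde g\le0\}$ is $E'$-exceptional by Lemma~\ref{l:positive}. Enumerate the functions $G_1(u^+)$, $u\in\cU$, as $(g_n)_n$. They are $1$-excessive and total in $\dom E$, so the $\tilde g_n$ separate the points outside an $E$-exceptional set $N$. By \eqref{eq:trunc} for $E'$, the $E'$-quasi-continuous functions $\tilde g\wedge(\tilde g_n/m)$, $n,m\ge1$, represent elements of $\dom{E'}$. They separate the points of $\{\tilde g>0\}\setminus N$: given $x\ne y$ in this set, choose $n$ with $\tilde g_n(x)\ne\tilde g_n(y)$ and then take $m$ large.
\end{proof}

\end{document}
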